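\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\pr}{{\operatorname{pr}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\Spin}{{\operatorname{Spin}}}
\newcommand{\sR}{{}^*\!R}
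\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{corB}{Corollary 2}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Brauer's $k(B)$-conjecture]{Brauer's $k(B)$-conjecture for quasi-simple
 groups\\ at primes $p\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Brauer's $k(B)$-conjecture, major subsections, Lusztig induction}

\subjclass[2020]{20C15, 20C20, 20C33}

\begin{abstract}
For $p\ge5$ we prove that every $p$-block of a finite quasi-simple group
satisfies Brauer's $k(B)$-conjecture, with strict inequality for non-abelian
defect groups. This gives a simpler proof of Malle's theorem that no such block
is a minimal counterexample. For groups of Lie type in non-defining
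characteristic we use the orthogonality relations at a single major subsection,
and the bound comes down to the inequality $m^2|m|_p\le p^{m-1}$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Brauer asked in \cite{Br54} whether the number $k(B)$ of irreducible characters
in a $p$-block $B$ of a finite group is bounded by the order of a defect
group~$D$. The general estimate of Brauer and Feit \cite{BF59} is quadratic
in $|D|$. For $p$-solvable groups the answer is positive by the solution of the
$k(GV)$-problem \cite{GMRS}, and for these groups Robinson \cite{Ro04} proved
that equality forces $D$ to be abelian. Following Malle \cite{Ma18} we say that
$B$ satisfies the \emph{strong form} of the $k(B)$-conjecture if
\begin{center}
 \emph{$k(B)\le|D|$, and $k(B)<|D|$ when $D$ is non-abelian.}
\end{center}
We prove the following.

\begin{thmA}
 If $p\ge5$, then every $p$-block of every finite quasi-simple group satisfies
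 the strong form of Brauer's $k(B)$-conjecture.
\end{thmA}

A counterexample $(G,B)$ is \emph{minimal} if the conjecture is true for all
blocks with isomorphic defect groups of all groups $G_1$ with
$|G_1/Z(G_1)|<|G/Z(G)|$. So Theorem~1 contains the main theorem of
\cite{Ma18}:

\begin{corB}[Malle]
 For $p\ge5$, no $p$-block of a finite quasi-simple group is a minimal
 counterexample to the strong form of Brauer's $k(B)$-conjecture.
\end{corB}

The difficulty lies with groups of Lie type in non-defining characteristic.
Malle first reduces to unipotent blocks and isolated 5-blocks of $E_8(q)$, by
the Morita equivalences of Bonnaf\'e, Dat and Rouquier \cite{BDR} and
Enguehard's Jordan decomposition of blocks \cite{En08}. He treats abelian defect
groups by the isotypies of Brou\'e and Michel \cite{BM93}. He then counts the
characters in the remaining blocks type by type, using the classifications in
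\cite{CE94,En00,KM13} and machine calculations.

We replace these reductions and counts by one estimate,
Proposition~\ref{prop:main}. It applies equally to unipotent and non-unipotent
blocks and to abelian and non-abelian defect groups. The only blocks of
reductive groups whose structure we need to know are those of linear and unitary
groups in the case where each Lusztig series gives a single orbit of blocks.

The idea is to choose $z\in Z(D)$ so that, as far as the block is concerned,
$C_G(z)$ is built from groups $\GL_n(\pm q^j)$ with $\pm q^j\equiv1\pmod p$. A
height zero character of $C_G(z)$ then splits into orthogonal pieces indexed by
cycle types. Lusztig restriction followed by induction acts on the pieces by
permutation characters of symmetric groups, and this produces a triangular
system of virtual projective characters. The orthogonality relations turn the
system into a bound for $k(B)$, in which a cycle of length $m$ loses a factor
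$m^2|m|_p$ and gains a factor of at least $p^{m-1}$. Among the blocks of rank
at least~4 only one family, in $E_8(q)$, has to be counted directly.

\begin{rem}
Lemma~\ref{lem:count} is a variant of the bounds from major subsections due to
Brauer \cite{Br68} and Sambale \cite{Sa19}; it amounts to a triangular choice of
the weights in \cite[Thm.~A]{Sa19}. Auxiliary virtual characters were used in a
similar spirit for the $k(GV)$-problem by Kn\"orr \cite{Kn84} and by Robinson
and Thompson \cite{RT96}. Our choice of $z$ and the decomposition
$\bH=\bH_a\bH_b$ are modelled on Fong--Srinivasan \cite{FS82} and
Cabanes--Enguehard \cite{CE94}. Sections~\ref{sec:non-lie} and~\ref{sec:lie-p}
rest on the same published results as the corresponding parts of \cite{Ma18},
and the averaging in Lemma~\ref{lem:E8count} is Malle's device for principal
blocks.
\end{rem}

\begin{rem}
The inequality $m^2|m|_p\le p^{m-1}$ fails for $p\le3$, and we say nothing about
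the results of \cite{Ma18} for those primes. A reduction of the general
conjecture to quasi-simple groups is still lacking, see \cite{Mo26}.
\end{rem}

Sections~\ref{sec:non-lie} and~\ref{sec:lie-p} dispose of the groups not of Lie
type and of the defining characteristic. The main estimate is proved in
Section~\ref{sec:lie-nondef}. It is applied to classical groups in
Section~\ref{sec:class} and to exceptional groups in Section~\ref{sec:exc},
which ends with the proof of Theorem~1.

\section{Groups not of Lie type} \label{sec:non-lie}

Small defect groups are covered by \cite[Thm.~A]{Sa17}:

\begin{thm}[Sambale]   \label{thm:sam}
 A block with an abelian defect group $D$ of rank at most~$3$ has at most $|D|$
 irreducible characters.
\end{thm}

\begin{prop}   \label{prop:spor}
 Theorem~1 holds for $G$ if $S=G/Z(G)$ is sporadic, the Tits group, $\fA_7$, or
 a group of Lie type with an exceptional Schur multiplier.
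\end{prop}

\begin{proof}
We use data from \cite{Atlas}. In all cases $|Z(G)|$ is prime to $p$. If $S$ is
not sporadic then $p^3$ does not divide $|S|$, and Theorem~\ref{thm:sam}
applies.

Let $S$ be sporadic. The characters in $B$ lie over a single character of
$Z(G)$, so $k(B)\le k(S)$. Now $k(S)\le108$, except that the Baby Monster has 184
classes and the Monster has 194. By Theorem~\ref{thm:sam} only these two groups
remain, with $D$ non-abelian of order $5^3$. Then $D$ is a defect group of a
block of $C_G(z)$, where $\langle z\rangle=Z(D)=[D,D]$. Modulo $Z(G)$, the
centraliser of an element $z$ of order~5 either has $\langle z\rangle$ as a
direct factor or has a normal subgroup of order at least $5^5$. The first is
impossible as $z\in[D,D]$, and the second because $O_5(C_G(z))\le D$.
\end{proof}

\begin{thm}[Olsson]   \label{thm:alt}
 Theorem~1 holds for the covering groups of alternating groups.
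\end{thm}

\begin{proof}
By Proposition~\ref{prop:spor} we may assume $|Z(G)|\le2$. The inequality
$k(B)\le|D|$ is in \cite{Ol90}. If $B$ has weight $w$ and $D$ is non-abelian,
then $w\ge p$ and $|D|\ge p^{w+1}$. The characters in $B$ are labelled by
partitions or bar partitions with a fixed core, at most two by each. The number
of labels is at most the number of $p$-tuples of partitions of total size $w$,
which is at most $p^w$ (see \cite{Ol84}). So $k(B)\le2p^w<|D|$.
\end{proof}

\section{Groups of Lie type in defining characteristic} \label{sec:lie-p}

\begin{thm}   \label{thm:lie-p}
 Theorem~1 holds for groups of Lie type in characteristic $p$.
\end{thm}

\begin{proof}
We may take $G=\bG^F$ with $\bG$ simple and simply connected over $\FF_q$, of
rank $r$ and with $N$ positive roots. Here $q\ge5$. A block of positive defect
has $|D|=q^N$ by \cite{Hu71}, and $k(G)\le27.2\,q^r$ by \cite[Thm.~1.1]{FG12}.
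This settles the case $N-r\ge3$. The groups $\SL_3(q)$, $\SU_3(q)$ and
$\Sp_4(q)$ have at most $q^2+5q+10<q^3$ classes. The two blocks of positive
defect of $\SL_2(q)$ have $(q+3)/2<q$ characters each.
\end{proof}

\section{Groups of Lie type in non-defining characteristic}
\label{sec:lie-nondef}

From now on blocks are taken for a prime $\ell\ge5$, and $q$ is a power of a
different prime. We write $x_\ell$ for the $\ell$-part of a group element, and
$|m|_\ell$ for that of an integer.

\subsection{Major subsections}
For a class function $\gamma$ of a finite group $H$, let $d^1\gamma$ agree with
$\gamma$ on $\ell$-regular elements and vanish elsewhere. A \emph{virtual
projective character} is a virtual character $\Psi$ with $d^1\Psi=\Psi$.

The \emph{cost} of a sequence $\Psi_1,\ldots,\Psi_m$ of class functions is
$\sum_i\|\Psi_i^*\|^2$, where $\Psi_i^*$ is the component of $\Psi_i$ orthogonal
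to $\Psi_1,\ldots,\Psi_{i-1}$. For $\chi_0\in\Irr(H)$ let $c(\chi_0)$ be the
infimum of the costs of the sequences of virtual projective characters whose
span contains $d^1\chi_0$. We call a block with defect group $D$ \emph{cheap} if
it has a height zero character $\chi_0$ with $c(\chi_0)\le|D|$, the inequality
being strict if $D$ is non-abelian.

Let $B$ be a block of a finite group $G$ with defect group $D$, and let
$z\in Z(D)$. Then $H=C_G(z)$ has a block $b$ with defect group $D$ and $b^G=B$.
The pair $(z,b)$ is a \emph{major subsection}.

\begin{lem}   \label{lem:count}
 {\rm(a)} If $b$ is cheap, then $B$ satisfies the strong form of the
 conjecture.

 {\rm(b)} If $B$ is cheap and $Z$ is a central $\ell$-subgroup of $G$, then the
 block $\bar B$ of $G/Z$ dominated by $B$ satisfies the strong form of the
 conjecture.
\end{lem}

\begin{proof}
Let $\chi_0\in\Irr(b)$ have height zero. For $\chi\in\Irr(B)$ put
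$\eta_\chi=\sum_{\varphi\in\IBr(b)}d^z_{\chi\varphi}\varphi$, extended by zero
to $H$. We first show that
\begin{equation}   \label{eq:nonzero}
 \langle\eta_\chi,d^1\chi_0\rangle\ne0\qquad\text{for all }\chi\in\Irr(B).
\end{equation}
Congruences and units refer to a fixed prime ideal above $\ell$. Let
$\eta,\eta'$ be combinations of the $d^1\xi$, $\xi\in\Irr(b)$, with algebraic
integer coefficients, and put $y(\eta')=\sum_{x\in H}\overline{\eta'(x)}x$. The
central characters $\omega_\xi$ are all congruent to $\omega_b$, so
$$|D|\langle\eta,\eta'\rangle\equiv\frac{\eta(1)}{|H:D|}\,\omega_b(y(\eta')).$$
If $\psi\in\Irr(B)$ has height zero, then $|D|\langle\eta_\psi,\eta_\psi\rangle$
is a unit (\cite{Br68}, see \cite[Prop.~1.36]{Sa14}). By the same result for the
trivial subsection of $b$, so is $|D|\langle d^1\chi_0,d^1\chi_0\rangle$. Hence
$|D|\langle\eta_\psi,d^1\chi_0\rangle$ is a unit. Now let $Y$ be the sum of the
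conjugates of $z\,y(d^1\chi_0)$ under a transversal of $H$ in $G$. Then
$\omega_\chi(Y)=|G|\langle\eta_\chi,d^1\chi_0\rangle/\chi(1)$. This is a unit
for $\chi=\psi$, hence for all $\chi\in\Irr(B)$, which proves
\eqref{eq:nonzero}.

Let $\Psi_1,\ldots,\Psi_m$ be virtual projective characters whose span contains
$d^1\chi_0$. Let $I_i$ be the set of $\chi\in\Irr(B)$ for which $i$ is the least
index with $a_\chi:=\langle\eta_\chi,\Psi_i\rangle\ne0$. By \eqref{eq:nonzero}
the $I_i$ partition $\Irr(B)$. The $a_\chi$, $\chi\in I_i$, are algebraic
integers in a cyclotomic field of $\ell$-power conductor, and they are permuted
by its Galois group. So $\prod_{\chi\in I_i}|a_\chi|^2\ge1$. Since
$a_\chi=\langle\eta_\chi,\Psi_i^*\rangle$ for $\chi\in I_i$, the inequality of
arithmetic and geometric means and the orthogonality relations give
$$|I_i|\le\sum_{\chi\in I_i}|a_\chi|^2
  \le\sum_{\chi\in\Irr(B)}|\langle\eta_\chi,\Psi_i^*\rangle|^2
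  \le\|\Psi_i^*\|^2.$$
Thus $k(B)\le c(\chi_0)$, and (a) follows.

For (b) take $z=1$ and sum over $\Irr(\bar B)$ only. The $Z$-translates of
$\Psi_i^*$ have disjoint supports, so the $Z$-invariant part of $\Psi_i^*$ has
squared norm $\|\Psi_i^*\|^2/|Z|$. Hence $k(\bar B)\le c(\chi_0)/|Z|$, and
$D/Z$ is a defect group of $\bar B$.
\end{proof}

\subsection{Cuspidal components}
For the rest of this section $\bH$ is a connected reductive group with a
Frobenius endomorphism $F$ over $\FF_q$, all of whose simple components are of
classical type. We write $H=\bH^F$, and similarly for other groups. Levi
subgroups are $F$-stable. For a semisimple $\ell'$-element $s\in H^*$, the union
$\cE_\ell(H,s)$ of the rational Lusztig series $\cE(H,st)$, over the
$\ell$-elements $t\in C_{H^*}(s)$, is a union of blocks \cite[Thm.~9.12]{CE04}.
Let $\cE(H,\ell')$ be the union of the series of $\ell'$-elements, and $\pr$ the
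orthogonal projection onto its span.

Let $X$ be the Sylow $\ell$-subgroup of the group
$H^1(F,Z(\bH)/Z^\circ(\bH))$ of outer diagonal automorphisms. We assume that $X$
is cyclic, and write $n_\psi$ for the length of the $X$-orbit of
$\psi\in\Irr(H)$. A class function is \emph{absolutely cuspidal} if its Lusztig
restrictions to all proper Levi subgroups vanish. We use the following facts.

\begin{enumerate}
\item[(F1)] The adjoint maps $R_L^H$ and $\sR_L^H$ preserve virtual characters,
 are transitive, and are compatible with Lusztig series and diagonal
 automorphisms. They commute with multiplication by any class function of $H$
 whose value at $x$ depends only on $x_\ell$. If $x$ has semisimple part $x_s$
 and $C_\bH^\circ(x_s)\le\bL$, then $(\sR_L^H\gamma)(x)=\gamma(x)$. See
 \cite{DM91,CE04}. The Mackey formula holds \cite{BM11}.
\item[(F2)] If $\psi\in\cE(H,x)$, then $n_\psi$ divides
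 $|C_{\bH^*}(x)^F:C_{\bH^*}^\circ(x)^F|$. In particular $X$ fixes every
 character in $\cE(H,\ell')$. See \cite[Ch.~13 and~15]{CE04}.
\item[(F3)] If $X=1$, then each $d^1\psi$ is an integral combination of the
 $d^1\chi$ with $\chi\in\cE(H,\ell')$ \cite[Thm.~A]{Ge93}.
\item[(F4)] Let $\bS$ be semisimple with components of type $A_{r-1}$ permuted
 transitively by $F$. Then the absolutely cuspidal functions of $S$ are spanned
 by functions on which $H^1(F,Z(\bS))$ acts by characters of order $r$
 \cite{Bo00}.
\end{enumerate}

By transitivity and the Mackey formula, every class function $\chi$ of $H$ has a
unique expression
\begin{equation}   \label{eq:dec}
 \chi=\sum_\bM\chi_\bM,\qquad\chi_\bM=R_M^H(\gamma_\bM),
\end{equation}
where $\bM$ runs over the Levi subgroups up to $H$-conjugacy and $\gamma_\bM$ is
absolutely cuspidal and $N_H(\bM)$-invariant. The summands are mutually
orthogonal. Let $Z_\bM$ be the Sylow $\ell$-subgroup of $Z(\bM)^F$.

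\begin{lem}   \label{lem:cusp}
 Let $\chi\in\cE(H,s)$ for an $\ell'$-element $s$, and suppose that
 $\gamma_\bM\ne0$ in \eqref{eq:dec}.
 \begin{enumerate}
  \item[\rm(a)] $\chi_\bM$ lies in the span of $\cE(H,s)$, and $M^*$ contains a
   conjugate of $s$. Each element of $Z_\bM$ is the $\ell$-part of an element on
   which $\chi$ does not vanish.
  \item[\rm(b)] $\pr(d^1\chi_\bM)=\chi_\bM/|Z_\bM|$.
  \item[\rm(c)] For a Levi subgroup $\bL$, the function $\chi_\bM$ is an
   eigenvector of $R_L^H\,\sR_L^H$. The eigenvalue is the number of points of
   $\bH/\bL$ fixed by $\bM$ and by $F$.
  \item[\rm(d)] $\bM$ has no simple component of type $A_{r-1}$ with
   $\ell\mid r$.
 \end{enumerate}
\end{lem}

\begin{proof}
By (F1) and the uniqueness of \eqref{eq:dec}, $\gamma=\gamma_\bM$ lies in the
span of the series $\cE(M,s')$ with $s'$ conjugate to $s$. So $\gamma$ is
constant on cosets of $Z_\bM$. If $\gamma(x)\ne0$, then by (F1) no proper Levi
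subgroup of $\bM$ contains $C_\bM^\circ(x_s)$. Hence $x_s$ centralises all
components of type $A$. Also $x_\ell\in Z_\bM$, because $C^\circ_\bM(x_\ell)$ is
a Levi subgroup, $\ell$ being good.

So $\gamma$ is the sum of the $Z_\bM$-translates of $d^1\gamma$. Multiplying
\eqref{eq:dec} by the characteristic function of an $\ell$-section now
gives~(a). All these translates have the same image under $\pr$, so
$\gamma=|Z_\bM|\,\pr(d^1\gamma)$. Applying $R_M^H$ gives~(b).

In the Mackey formula for $\sR_L^HR_M^H\gamma$ only those $x\in H$ with
${}^x\bM\le\bL$ contribute. Each coset $Lx$ of such elements contributes
$\chi_\bM$ after applying $R_L^H$. This is~(c).

For (d), let $\bS$ be the product of an $F$-orbit of components of type
$A_{r-1}$. By the first paragraph, $\gamma(ug)\ne0$ for some unipotent $u\in S$
and some $g\in C_M(\bS)$. Define $\gamma_g(y)=\gamma(yg)$ for $y\in S$. Let $\bL$
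be a Levi subgroup of $\bS$, and $\bL'=\bL\,C^\circ_\bM(\bS)$. The
Deligne--Lusztig variety for $\bL'\le\bM$ is the disjoint union of the
$M/S$-translates of that for $\bL\le\bS$, and conjugation by $g$ is trivial on
the latter. Hence $\sR_L^S(\gamma_g)(y)=(\sR_{L'}^M\gamma)(yg)$, so $\gamma_g$ is
absolutely cuspidal. The $\ell$-elements of $(\bS/Z(\bS))^F$ fix $g$, and they
fix $\gamma$ by (F2), so they fix $\gamma_g\ne0$. Now (F4) shows that
$\ell\nmid r$.
\end{proof}

\begin{lem}   \label{lem:int}
 For $\psi\in\Irr(H)$ there is $\eta\in\ZZ\cE(H,\ell')$ such that
 $n_\psi\langle\Psi,\psi\rangle=\langle\pr\,\Psi,\eta\rangle$ for all
 $X$-invariant class functions $\Psi$ with $d^1\Psi=\Psi$.
\end{lem}

\begin{proof}
Let $Z\le Z(\bH)$ be a finite $F$-stable $\ell$-group that covers the
$\ell$-part of $Z(\bH)/Z^\circ(\bH)$. Let $\hat\bH$ be the central product over
$Z$ of $\bH$ with an $F$-stable torus containing $Z$. Then (F3) applies to
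$\hat\bH$, and $\hat H/HZ(\hat\bH)^F\cong X$ is cyclic. So the sum $\psi^+$ of
the $X$-orbit of $\psi$ is the restriction of a character of $\hat H$, whence
$d^1\psi^+=d^1\eta$ with $\eta\in\ZZ\cE(H,\ell')$. Finally
$n_\psi\langle\Psi,\psi\rangle=\langle\Psi,\psi^+\rangle
=\langle\Psi,\eta\rangle$.
\end{proof}

\subsection{The main estimate}
As usual $\GL_n(-q)=\GU_n(q)$, and likewise for $\SL_n$ and $\PGL_n$. We call
the product of an $F$-orbit of simple components of $\bH$ \emph{linear} if its
adjoint group has fixed points $\PGL_{n_i}(q_i)$ with
$q_i=\pm q^{j}\equiv1\pmod\ell$. Let $\bH_a$ be generated by $Z^\circ(\bH)$ and
the linear components, and let $\bH_b$ be the product of the other components.
Then $Z(\bH_b)^F$ and $H/H_aH_b$ are $\ell'$-groups. So each $\ell$-element of
$H$ has unique components in $H_a$ and $H_b$. A defect group of $H$ has the form
$D=D_a\times D_b$, where $D_a$ and $D_b$ are defect groups of covered blocks of
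$H_a$ and $H_b$.

Let $s\in H^*$ be a semisimple $\ell'$-element. Its image in $\PGL_{n_i}(q_i)$
lifts to an $\ell'$-element $s_i\in\GL_{n_i}(q_i)$, with centraliser
$\prod_k\GL_{m_{ik}}(q_i^{f_{ik}})$. The $f_{ik}$ are the \emph{degrees} of the
eigenvalues of $s_i$, that is, the lengths of their orbits under
$x\mapsto x^{q_i}$. We put
$$W(s)=\prod_{i,k}\fS_{m_{ik}},\qquad
  n(s)=\max\{n_\psi\mid\psi\in\cE_\ell(H,s)\}.$$
Two more facts are needed.

\begin{enumerate}
\item[(F5)] If $\bH=\bH_a$, then the blocks in $\cE_\ell(H,s)$ are conjugate
 under diagonal automorphisms. A Sylow $\ell$-subgroup of a Levi subgroup dual
 to $C^\circ_{\bH^*}(s)$ is a defect group. See \cite{FS82} for general linear
 and unitary groups, and \cite{CE99} in general.
\item[(F6)] If $C^\circ_{\bH^*}(s)C_{\bH^*}(s)^F\le\bL^*$ for a Levi subgroup
 $\bL$, then $\pm R_L^H$ induces a bijection $\cE(L,s)\to\cE(H,s)$
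 \cite[Thm.~8.27]{CE04}. This holds for every semisimple element $s$. For an
 $\ell'$-element we thus get a bijection $\cE_\ell(L,s)\to\cE_\ell(H,s)$.
\end{enumerate}

Let $b\subseteq\cE_\ell(H,s)$ be a block with defect group $D=D_a\times D_b$. By
(F5) the group $D_a$ is abelian if $\ell\nmid|W(s)|$, and $|D|=\tau|W(s)|_\ell$
where
\begin{equation}   \label{eq:tau}
 \tau=|D_b|\cdot|Z^\circ(\bH)^F|_\ell\prod_i\Big(|q_i-1|_\ell^{-1}
  \prod_k|q_i^{f_{ik}}-1|_\ell^{m_{ik}}\Big).
\end{equation}
We consider two situations. The second is needed only once, in $E_8(q)$.
\begin{enumerate}
\item[(I)] $D_b=1$.
\item[(II)] $\bH_b=\Spin_{10}$, and $D_b=Z_\bK\ne1$ for a Levi subgroup $\bK$ of
 $\bH_b$ of type $D_4$.
\end{enumerate}

\begin{prop}   \label{prop:main}
 Assume {\rm(I)} or {\rm(II)}, and let $\chi_0\in\Irr(b)\cap\cE(H,s)$ have
 height zero. Then $c(\chi_0)\le n(s)^2\tau$, with strict inequality if $\ell$
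 divides $|W(s)|$.
\end{prop}

\begin{proof}
Apart from $\chi_0\in\cE(H,s)$ we use only two properties of $\chi_0$:
\begin{enumerate}
\item[($\dagger$)] $\chi_0(x)=0$ unless the $H_b$-component of $x_\ell$ is
 conjugate into $D_b$, and $|D|\langle d^1\chi_0,\chi_0\rangle$ is an
 $\ell$-adic unit.
\end{enumerate}

\emph{Step 1: Equal degrees.} An element of $C_{H^*}(s)$ conjugates $s_i$ to
$\zeta s_i$ with $\zeta^{q_i}=\zeta$, so it preserves the degrees of the
eigenvalues. Decompose each natural module according to these degrees. The
stabiliser of the decomposition is a Levi subgroup $\bL^*\ge\bH_b^*$ to which
(F6) applies. By (F1) the resulting isometry preserves virtual projective
characters, $n(s)$ and ($\dagger$). It also leaves $W(s)$ and \eqref{eq:tau}
unchanged. Replacing $\bH$ by $\bL$, we may assume that all eigenvalues of $s_i$
have the same degree $f_i$. Put $w_i=n_i/f_i$ and
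$Q_i=|q_i^{f_i}-1|_\ell\ge\ell$. In case~(II) we add an index $i=0$, with
$w_0=2$ and $Q_0=|D_b|$.

\emph{Step 2: Cycle types.} Decompose $\chi_0$ as in \eqref{eq:dec}, and let
$\gamma_\bM\ne0$. In $\GL_{n_i}(q_i)$ the group $\bM$ corresponds to a subgroup
$\prod_k\GL_{r_k}(q_i^{d_k})$. By Lemma~\ref{lem:cusp}(a), $f_i$ divides each
$r_kd_k$. So the numbers $r_kd_k/f_i$ form a partition $\mu_i$ of $w_i$.

By Lemma~\ref{lem:cusp}(a) and ($\dagger$), each element of $Z_\bM\cap H_b$ is
conjugate into $D_b$. In case~(I) this group is therefore trivial. In case~(II)
we claim that it is trivial or conjugate to $D_b$. Indeed, suppose that it
contains $1\ne u\in D_b$. Then $\bM\cap\bH_b\le C_{\bH_b}(u)=\bK$, so
$D_b\le Z_\bM$. If $Z_\bM\cap H_b$ were larger than $D_b$, it would contain some
$1\ne v\in[\bK,\bK]$. Then $uv$ would have at least four eigenvalues different
from~1 on the natural module, whereas elements of $D_b$ have at most two. This
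proves the claim. We put $\mu_0=(2)$ if $Z_\bM\cap H_b=1$, and $\mu_0=(1,1)$
otherwise.

Thus $\bM$ determines a conjugacy class $\mu=(\mu_i)_i$ of
$\fS=\prod_i\fS_{w_i}$. By Lemma~\ref{lem:cusp}(d) the $r_k$ are prime to
$\ell$. So $Z_\bM\cap H_a$ lies in the connected centre of $\bM\cap\bH_a$, and
$$|q_i^{d_k}-1|_\ell=|q_i^{r_kd_k}-1|_\ell=Q_i\,|r_kd_k/f_i|_\ell.$$
Comparing with \eqref{eq:tau}, we find that $|Z_\bM|$ depends only on $\mu$. It
equals
\begin{equation}   \label{eq:taumu}
 \tau_\mu=\tau\prod_i\prod_{m\in\mu_i}|m|_\ell\,Q_i^{1-m}.
\end{equation}
Let $\chi_\mu$ be the sum of those components of $\chi_0$ in \eqref{eq:dec} that
have class $\mu$. Then $\sum_\mu\|\chi_\mu\|^2=1$. By Lemma~\ref{lem:cusp}(b)
the $d^1\chi_\mu$ are mutually orthogonal, with
$\|d^1\chi_\mu\|^2=\|\chi_\mu\|^2/\tau_\mu$. The function
$$\Psi=\sum_\mu\tau_\mu\,d^1\chi_\mu$$
is $X$-invariant, lies in the span of $\cE_\ell(H,s)$, and satisfies
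$\pr\,\Psi=\chi_0$. By Lemma~\ref{lem:int}, $n(s)\Psi$ is a virtual projective
character.

\emph{Step 3: Operators.} For a class $\nu$ of $\fS$, let $\pi_\nu$ be the
permutation character of $\fS$ on the cosets of the Young subgroup of type
$\nu$. Let $\bL_\nu$ be the Levi subgroup corresponding to the subgroups
$\prod_{m\in\nu_i}\GL_{f_im}(q_i)$. It is to meet $\bH_b$ in $\bK$ if
$\nu_0=(1,1)$, and to contain $\bH_b$ otherwise. We claim that
$$R_{L_\nu}^H\,\sR_{L_\nu}^H(\chi_\mu)=\pi_\nu(\mu)\,\chi_\mu.$$
We count the fixed points in Lemma~\ref{lem:cusp}(c) factor by factor. In a
linear component, $\bH/\bL_\nu$ is the variety of ordered decompositions of the
natural module into subspaces of dimensions $f_im$, $m\in\nu_i$. A point fixed
by $\bM$ and $F$ is a distribution of the factors $\GL_{r_k}(q_i^{d_k})$ among
these subspaces. Their number is $\pi_{\nu_i}(\mu_i)$. In case~(II) an
$H_b$-conjugate of $\bK$ contains $\bM\cap\bH_b$ precisely when the
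corresponding conjugate of $D_b$ lies in $Z_\bM$. As $|N_{H_b}(\bK):K|=2$, the
number of fixed points on $\bH_b/\bK$ is 2 for $\mu_0=(1,1)$ and 0 for
$\mu_0=(2)$. The claim follows.

The $\pi_\nu$ span the group of virtual characters of $\fS$. So for each virtual
character $\phi$ of $\fS$ some integral combination of the operators
$R_{L_\nu}^H\,\sR_{L_\nu}^H$ multiplies every $\chi_\mu$ by $\phi(\mu)$. This
combination commutes with $d^1$ and preserves virtual projective characters.

\emph{Step 4: A triangular system.} Let $\phi_\mu$ be the virtual character of
$\fS$ that corresponds to the product of the monomial symmetric functions of the
$\mu_i$, and let $\Theta_\mu$ be the operator attached to it in Step~3. For a
single symmetric group, $\phi_\mu(\nu)$ is the coefficient of the complete
symmetric function $h_\mu$ in the power sum $p_\nu$ \cite[I.4 and I.7]{Mac}.
Newton's formula gives $p_m\in mh_m+\ZZ[h_1,\ldots,h_{m-1}]$. Hence
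$\phi_\mu(\nu)=0$ unless $\mu$ refines $\nu$, and $\phi_\mu(\mu)$ is the product
of all parts of $\mu$.

Order the classes $\mu$ by increasing number of parts. Then the functions
$$\Theta_\mu\Psi=\sum_\nu\phi_\mu(\nu)\,\tau_\nu\,d^1\chi_\nu$$
are triangular with respect to the orthogonal functions $d^1\chi_\nu$. So their
span contains $d^1\chi_0$, and
$(\Theta_\mu\Psi)^*=\phi_\mu(\mu)\tau_\mu d^1\chi_\mu$. By \eqref{eq:taumu}
their cost is
\begin{equation}   \label{eq:cost}
 \sum_\mu\phi_\mu(\mu)^2\tau_\mu\|\chi_\mu\|^2
 =\tau\sum_\mu\|\chi_\mu\|^2\prod_i\prod_{m\in\mu_i}
  \frac{m^2|m|_\ell}{Q_i^{m-1}}\ \le\ \tau.
\end{equation}
Here we used that $m^2|m|_\ell<5^{m-1}$ for $m\ge2$. This reads $m^2<5^{m-1}$
for $m\le4$, and follows from $m^3<5^{m-1}$ for $m\ge5$. Multiplying the
sequence by $n(s)$ gives $c(\chi_0)\le n(s)^2\tau$.

Equality in \eqref{eq:cost} forces $\chi_0=\chi_\mu$ for the identity class
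$\mu$. Then $\langle d^1\chi_0,\chi_0\rangle=1/\tau$, so $|D|=\tau$ by
($\dagger$), and $\ell\nmid|W(s)|$.
\end{proof}

\begin{cor}   \label{cor:cheap}
 The block $b$ is cheap in each of the following cases:
 \begin{enumerate}
  \item[\rm(a)] $X=1$, and {\rm(I)} or {\rm(II)} holds;
  \item[\rm(b)] $\bH=\bH_a$ and $n(s)^2\le|W(s)|_\ell$.
 \end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:main} we only need a height zero character in
$\Irr(b)\cap\cE(H,s)$. In (a) one exists by (F3). In (b) consider a regular
character in $\cE(H,s)$, that is, a constituent of a Gelfand--Graev character.
Its degree has the same $\ell$-part as $|H^*:C_{H^*}(s)|$. By (F5) it has height
zero, and $b$ contains a conjugate of it.
\end{proof}

\section{Classical groups in non-defining characteristic} \label{sec:class}

\subsection{Linear and unitary groups}

\begin{prop}   \label{prop:SL}
 If $q'=\pm q\equiv1\pmod\ell$, then every block of $H=\SL_n(q')$ is cheap.
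\end{prop}

\begin{proof}
Let $b\subseteq\cE_\ell(H,s)$ and $\psi\in\cE(H,st)$. Lift $s$ and $t$ to a
commuting $\ell'$-element $\tilde s$ and $\ell$-element $\tilde t$ of
$\GL_n(q')$. By (F2), $n_\psi$ divides the number of $\ell$-power roots of unity
$\zeta$ for which $\zeta\tilde s\tilde t$ is conjugate to $\tilde s\tilde t$.
Such a $\zeta$ permutes the eigenvalues of $\tilde t$ on each eigenspace of
$\tilde s$. So $n(s)$ divides the multiplicity of every eigenvalue of
$\tilde s$. Since $|\ell^k!|_\ell\ge\ell^{2k}$ for $k\ge2$,
Corollary~\ref{cor:cheap}(b) applies unless $n(s)=\ell$ and the centraliser of
$\tilde s$ is a single group $\GL_\ell(q'^f)$.

In that case put $Q=|q'^f-1|_\ell$, so that $|D|=\ell\tau$ and
$\tau\ge Q^{\ell-1}\ge\ell^2Q$. If $X$ moves a character in $\cE(H,st)$, then
the characteristic polynomial of $\tilde t\in\GL_\ell(q'^f)$ is $T^\ell-a$ for an
$\ell$-element $a\in\GL_1(q'^f)$. So this happens for at most $Q$ series.

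Choose $\chi_0\in\Irr(b)\cap\cE(H,s)$ regular, and use the notation of the proof
of Proposition~\ref{prop:main}; Step~1 changes nothing here. Let $\Gamma$ be the
part in $\cE_\ell(H,s)$ of a Gelfand--Graev character containing $\chi_0$. It is
projective and multiplicity-free, with exactly one constituent in each series
$\cE(H,st)$ \cite[Thm.~14.49]{DM91}. So its $X$-average has image $\chi_0$ under
$\pr$, and therefore equals $\Psi$ by Lemma~\ref{lem:int}. Put
$\Gamma'=\Gamma-\Psi$. Then $\ell\Gamma'$ is a virtual projective character, and
$\|\Gamma'\|^2\le Q$.

If $\bL_\nu$ is proper, then a conjugate of $\tilde s$ in it has multiplicities
less than $\ell$ in each factor. By the argument of the first paragraph, $X$
fixes all constituents of $\sR_{L_\nu}^H\Gamma'$. As $\Gamma'$ has $X$-average
zero, $\sR_{L_\nu}^H\Gamma'=0$. Hence
$\Theta_\mu\Gamma\in\Theta_\mu\Psi+\ZZ\Gamma'$ for all $\mu$. So the sequence of
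virtual projective characters consisting of $\ell\Gamma'$ followed by the
$\Theta_\mu\Gamma$ has $d^1\chi_0$ in its span. By \eqref{eq:cost} its cost is
at most $\ell^2Q+\tau\le2\tau<|D|$.
\end{proof}

\subsection{Classical groups}
Recall that a defect group $D$ of a finite group $G$ satisfies
\begin{equation}   \label{eq:rad}
 D=O_\ell(N_G(D)).
\end{equation}
Note also that if $\bH$ is a Levi subgroup of a simply connected group $\bG$
with $\ell\nmid|Z(\bG)^F|$, then $X=1$, because $Z(\bH)/Z^\circ(\bH)$ is a
quotient of $Z(\bG)$.

\begin{thm}   \label{thm:class}
 Let $G$ be a special linear, special unitary, symplectic or spin group over
 $\FF_q$, and let $Z\le Z(G)$. Then all $\ell$-blocks of $G/Z$ satisfy the
 strong form of the conjecture.
\end{thm}

\begin{proof}
Blocks of a quotient by a central $\ell'$-subgroup are blocks of the group
itself. So if $G=\SL_n(q')$ with $q'\equiv1\pmod\ell$, we conclude by
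Proposition~\ref{prop:SL} and Lemma~\ref{lem:count}(b).

Otherwise $\ell\nmid|Z(G)|$, and we may take $Z=1$. In characteristic~2 we
regard groups of type $B$ as symplectic groups. Let $V$ be the natural module
and $I$ its isometry group, with $I=\GL(V)$ in the linear case. The map $G\to I$
has kernel and cokernel of order prime to $\ell$, so we may identify the
$\ell$-elements of $G$ and $I$.

Let $B$ have defect group $D$. Write $[V,D]=\bigoplus_jV_j$, where each $V_j$ is
a homogeneous component of the $D$-module $V$ or, if a form is present, a
non-degenerate sum of one or two mutually dual ones. Choose $z_j$ of order
$\ell$ in the centre of the group induced by $D$ on $V_j$. It has no non-zero
fixed vector in $V_j$. Let $z\in I$ act as $z_j$ on $V_j$ and trivially on
$C_V(D)$. Then $z$ commutes with $D$ and with $C_I(D)$. So $z\in Z(C_G(D))$, and
$z\in Z(D)$ by \eqref{eq:rad}.

Let $\bH=C_\bG(z)$, a Levi subgroup of the underlying simply connected group
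$\bG$. Its components acting on $[V,z]$ belong to the eigenspaces of $z$ for
primitive $\ell$th roots of unity. They come from groups $\GL_m(\pm q^j)$ in
which $z$ is a scalar of order $\ell$, so they are linear. Hence $\bH_b$ acts
trivially on $[V,z]$, while $D$ acts trivially on $C_V(z)=C_V(D)$. Thus
$D\cap H_b=1$. Now apply Corollary~\ref{cor:cheap}(a) and
Lemma~\ref{lem:count}(a).
\end{proof}

\section{Exceptional groups in non-defining characteristic} \label{sec:exc}

Let $G=\bG^F$ be of exceptional type, with $\bG$ simple and simply connected.
Then $\ell\nmid|Z(G)|$. The Sylow $\ell$-subgroups of the Suzuki and Ree groups
are abelian of rank at most~2, so by Theorem~\ref{thm:sam} we may assume that
$F$ is a Frobenius endomorphism. Let $e$ be the order of $q$ modulo~$\ell$.

If no $\Phi_{e\ell^i}$ with $i\ge1$ divides the order polynomial of a connected
reductive group, then its Sylow $\ell$-subgroups lie in Sylow $e$-tori. They are
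abelian, of rank the multiplicity of $\Phi_e$ \cite[Thm.~25.14]{MT}. By the
order formulae and Theorem~\ref{thm:sam}, only the following cases need
attention:
\begin{enumerate}
\item[(E1)] $F_4$, $E_7$, $E_8$ with $e\le2$; $E_6$ with $e=1$; $\tw2E_6$ with
 $e=2$;
\item[(E2)] $E_6$ with $e=2$; $\tw2E_6$ with $e=1$; $E_8$ with $e\in\{3,4,6\}$.
\end{enumerate}

\subsection{Two lemmas on $E_8(q)$}
The centraliser of an element of order $\ell$ in $\bG$ is a Levi subgroup,
except for the elements of order~5 in $E_8$ with centraliser of type $A_4A_4$.

\begin{lem}   \label{lem:A4A4}
 Let $\ell=5$, and let $z\in E_8(q)$ have order~$5$ and centraliser $\bH$ of
 type $A_4A_4$. Then every block of $H$ is cheap.
\end{lem}

\begin{proof}
Here $\bH$ is a central product of two groups $\SL_5$ over $\langle z\rangle$.
As $z$ is $F$-fixed, $\bH=\bH_a$. Suppose that $F$ interchanges the factors.
Then it has eigenvalues $1$ and $-1$ on the centre of $\SL_5\times\SL_5$, so it
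inverts the kernel of $\SL_5\times\SL_5\to\bH$. Hence $H\cong\SL_5(\pm q^2)$,
and Proposition~\ref{prop:SL} applies.

Otherwise note that $|X|=5$ and that $\bH^*$ is again a central product of two
groups $\SL_5$. If a semisimple element of $\bH^*$ has disconnected centraliser,
then both of its components have spectra invariant under the fifth roots of
unity, so it is a 5-element. By (F2), $n(s)=1$ for $s\ne1$. For $s=1$ we have
$n(s)\le5$ and $W(s)=\fS_5\times\fS_5$. So Corollary~\ref{cor:cheap}(b) applies.
\end{proof}

\begin{lem}   \label{lem:E8count}
 Let $G=E_8(q)$ and $e\in\{3,6\}$. If the $\ell'$-element $s$ centralises a
 Sylow $\ell$-subgroup of $G^*$, then $|\cE_\ell(G,s)|\le|G|_\ell$.
\end{lem}

\begin{proof}
Put $Q=|\Phi_e(q)|_\ell\ge7$. The connected group $\bC=C_{\bG^*}(s)$ contains a
Sylow $e$-torus $\bS$, which is a maximal torus. Let $P$ be the Sylow
$\ell$-subgroup of $S$, of order $Q^4=|G|_\ell$. For $t\in P$ let $u(t)$ be the
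number of unipotent characters of $C_C(t)$, and let $w(t)$ be the order of the
stabiliser of $t$ in $N_C(\bS)/S$. By Jordan decomposition
$$|\cE_\ell(G,s)|\le\sum_{t\in P}u(t)\,w(t)/w(1).$$

On the roots $F$ induces $\pm\omega$, where $\omega^2+\omega+1=0$. No root is
orthogonal to its image under $\omega$. So each simple component of $\bC$, or of
$C_\bC(t)$, is $F$-stable and its root system admits such an automorphism. It
therefore has type $A_2$, $D_4$, $E_6$ or $E_8$, of rank $2k$ with $k=1,2,3,4$.
For these the numbers $u_k$ of unipotent characters are $3,8,30,166$, and the
relative Weyl groups have orders $w_k=3,24,648,155520$ (see \cite{BMM}).

As $\ell\ge7$, the group $P$ is the direct product of its intersections with
$Z^\circ(\bC)$ and with the components, and the sum factorises accordingly. The
centre contributes its $\ell$-part. In a component of rank $2k$, an element
$t\ne1$ has a centraliser of semisimple rank at most $2k-2$. So $u(t)w(t)$ is at
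most $1,9,192,19440$ respectively, and in each case this is at most
$\frac38w_k$. The component thus contributes at most
$u_k+\frac38(Q^k-1)\le Q^k$.
\end{proof}

\subsection{Arbitrary blocks}

\begin{thm}   \label{thm:exc}
 Every $\ell$-block $B$ of $G$ satisfies the strong form of the conjecture.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:sam} we may assume that a defect group $D$ is not abelian of
rank at most~3. Let $A$ be the group of elements of order dividing $\ell$ in
$Z(D)$. By Lemmas~\ref{lem:A4A4} and~\ref{lem:count} we may also assume that the
centraliser of each element of $A$ is a Levi subgroup. Taking centralisers of
generators in turn, we see that $\bM=C_\bG(A)$ is a proper Levi subgroup. It
contains $D$, and $Z_\bM\le Z(D)$ by \eqref{eq:rad}.

Let $\bL$ be a proper Levi subgroup such that $Z^\circ(\bL)$ has no proper
non-trivial $F$-stable subtorus. If $1\ne z\in A\cap Z(\bL)$, then
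$C_\bG(z)=\bL$, since $C_\bG(z)$ is a proper Levi subgroup containing $\bL$. By
Corollary~\ref{cor:cheap}(a) and Lemma~\ref{lem:count}(a) it suffices to find
such $\bL$ and $z$ for which $D\le L$ satisfies (I) or~(II).

\emph{Case \emph{(E1)}.} There is a maximal torus $\bT$ on which $F$ acts by
$x\mapsto x^{\eps q}$, where $\eps=\pm1$ and $\eps q\equiv1\pmod\ell$. Its
elements of order $\ell$ are $F$-fixed. As $A$ lies in a torus and $\bM$ is
connected, the Lang--Steinberg theorem allows us to assume $A\le\bT$. Then $\bM$
is the standard Levi subgroup for a subset $J$ of a suitable set of simple
roots. Every maximal standard Levi subgroup $\bL\ge\bM$ is $F$-stable and has a
central element of order $\ell$ in $A$. Its components of type $A$ are linear.

Call a node of the Dynkin diagram \emph{inner} if it is one of the two middle
nodes of $F_4$, or the branch node of $E_n$ or one of its neighbours. Deleting
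an inner node leaves only components of type $A$. So if $J$ omits an inner node,
we find $\bL$ with $\bL_b=1$ and are done.

Otherwise $\bM_b$ contains a subgroup of type $B_2$ or $D_4$, and the components
of $\bM_a$ have rank at most~2. The normal subgroup $D\cap M_b$ of $D$ meets
$A\le Z(\bM)$ trivially, so it is trivial. Hence $D$ embeds in
$(\bM/\bM_b)^F$, whose Sylow $\ell$-subgroups are abelian. So $D$ is abelian,
and its rank equals that of $A$, which is at most $\rk\bG-|J|$. This forces
$G=E_8(q)$ with $J$ of type $D_4$. Then $\bM/\bM_b$ is a torus, and $D=Z_\bM$.
Take $\bL\ge\bM$ of type $D_5A_2$. Then (II) holds with $\bK=\bM\cap\bL_b$.

\emph{Case \emph{(E2)}.} Here $\Phi_e$ has multiplicity~4. The only
$\Phi_{e\ell^i}$ with $i\ge1$ that can divide the order polynomial of $G$ is
$\Phi_{20}$, in type $E_8$. If it divides that of the proper Levi subgroup
$\bM$, then $M$ is a cyclic torus, contrary to our assumption on $D$. So $D$
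lies in a Sylow $e$-torus $\bS$ of $\bG$ and has rank~4, and $A$ contains all
elements of order $\ell$ of $S$. As Sylow $e$-tori are conjugate, we may use any
$\bL$ whose connected centre has order polynomial $\Phi_e$.

In $E_6(q)$ and $\tw2E_6(q)$ delete the branch node. This gives such an $\bL$ of
rational type $A_2(q^2)A_1(q)$. In $E_8(q)$ with $e=4$ take the Levi subgroup of
type $A_3A_3$ defined by the subgroup $\GU_4(q^2)\le\SU_5(q^2)$. In both cases
$\bL_b=1$.

Finally let $G=E_8(q)$ and $e\in\{3,6\}$. Then $\bS$ is a maximal torus, and
$Z(\bM)$ is a subtorus of $\bS$ containing $A$, so $Z(\bM)=\bS$. Thus $D=Z_\bM$
is an abelian Sylow $\ell$-subgroup, and $B\subseteq\cE_\ell(G,s)$ contains a
character of degree prime to $\ell$. By the degree formula $s$ centralises a
Sylow $\ell$-subgroup of $G^*$. Lemma~\ref{lem:E8count} now gives
$k(B)\le|D|$.
\end{proof}

\begin{proof}[Proof of Theorem~1]
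By the classification of the finite simple groups, Proposition~\ref{prop:spor}
and Theorem~\ref{thm:alt}, we may assume that the group is a central quotient of
a simply connected group of Lie type. Theorem~\ref{thm:lie-p} covers the
defining prime, and Theorems~\ref{thm:class} and~\ref{thm:exc} cover the other
primes.
\end{proof}

\end{document}
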